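\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Comparison for nonlinear elliptic-parabolic problems\\
by doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Kim and Po\v{z}\'ar for
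viscosity solutions of elliptic-parabolic phase transition problems. It covers
both fully nonlinear operators and the Richards equation. The proof doubles the
variables and needs no information on the geometry of the transition boundary.
The only result it quotes is the Crandall--Ishii theorem on sums.
\end{abstract}

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$ and a time $T>0$, and write
$Q=\Omega\times(0,T]$. This paper concerns the equation
\begin{equation}\label{EP}
\partial_t b(u)-F(D^2u,Du,u)=0\qquad\text{in }Q,
\end{equation}
in which $D$ and $D^2$ act on the space variables. The continuous function $b$
satisfies
\begin{equation}\label{b}
b=0\ \text{ on }(-\infty,0],\qquad b\in C^1([0,\infty)),\qquad
b'>0\ \text{ on }[0,\infty),
\end{equation}
where $b'(0)$ is the right derivative. The equation is therefore parabolic in
$\{u>0\}$ and elliptic in $\{u<0\}$. We allow two kinds of operators:
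\begin{itemize}
\item fully nonlinear, uniformly elliptic operators, as specified in
Section~\ref{sec:F};
\item the operators of the Richards equation,
\begin{equation}\label{div}
F(D^2u,Du,u)=\nabla\cdot\big(\Psi(b(u))Du\big),\qquad
\Psi\in C^1([0,\infty)),\quad \Psi>0 .
\end{equation}
\end{itemize}
Two features keep \eqref{EP} outside the standard viscosity theory. The
coefficient of $u_t$ is a discontinuous function of $u$, and solutions can jump
in time in the elliptic phase.

\subsubsection*{Literature review}

For operators in divergence form, the theory of weak solutions goes back to Alt
and Luckhaus \cite{AL}, and Mannucci and V\'azquez \cite{MV} treated viscosity
solutions in one dimension. The notion of solution used here, and the theorem we
reprove, are due to Kim and Po\v{z}\'ar \cite{KP}.

The proof in \cite{KP} follows the free boundary method of Caffarelli and
V\'azquez \cite{CV}, as developed in \cite{K,KP1}. The solutions are regularized
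by sup- and inf-convolution over a specially shaped set. One then shows that the
elliptic phase is connected to the lateral boundary, and, by an iterated Harnack
inequality, that the phases move with finite speed at a contact point. Finally
the one-sided slopes at that point are compared by means of Hopf's lemma. Kim,
Perthame and Souganidis \cite{KPS} rely on the same argument for a tumor growth
model. We know of no other proof, and it is remarked in \cite[Section~3]{KP} that
doubling of variables is not available for problems of this type.

\subsubsection*{Summary of the main results}

We prove the main theorem of \cite{KP} by doubling of variables.

\begin{thm}[Theorems~\ref{th:CP} and~\ref{th:div}]\label{main}
Assume \eqref{b}, and let $F$ be as in Section~\ref{sec:F} or of the form
\eqref{div}. If a viscosity subsolution $u$ and a viscosity supersolution $v$ of
\eqref{EP} satisfy $u<v$ on the parabolic boundary of $Q$, then they satisfy
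$u<v$ everywhere in $Q$.
\end{thm}

The proof consists of one estimate at a maximum point (Lemma~\ref{le:key}) and
three explicit barriers (Appendix~\ref{ap:barriers}). It uses no regularized
solutions, Harnack inequality, Hopf lemma or solvability of Dirichlet problems,
and no comparison principle within the individual phases. The smoothness of
$\partial\Omega$ and the lateral boundary value $-1$, both assumed in \cite{KP},
play no role. We also do not reduce to $b(u)=u_+$, since $F/b'$ need not satisfy
\eqref{struct} below.

Several ingredients are borrowed. Looking for the first contact between
translates of $u$ and $v$, with a range of translations that shrinks in time,
comes from the free boundary method cited above. It was observed in \cite{KP} that
the set of translations should be flatter than a paraboloid at its ends in time;
the phenomenon behind this is Petrovsky's \cite{P}. The penalty $|x-y|^4$ is
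familiar from \cite{CGG,ES}, and testing the matrix inequality on two different
vectors from Ishii and Lions \cite{IL}. Exponential perturbations and changes of
the unknown are classical sources of strictness. What we add is a change of the
unknown on a scale selected by the penalization itself, which absorbs the jump
of $b'$.

\subsection{Assumptions on the nonlinear operator $F$}\label{sec:F}

Given $0<\lambda\le\Lambda$ and a symmetric matrix $M$, let $\M^+(M)$ and
$\M^-(M)$ be the maximum and the minimum of $\tr(AM)$ over symmetric $A$ with
$\lambda I\le A\le\Lambda I$. As in \cite{KP}, we require that $F(0,0,0)=0$, that
$F(M,p,z)$ be nonincreasing in $z$, and that
\begin{equation}\label{struct}
F(M,p,z)-F(N,q,z')\le \M^+(M-N)+\delta_1|p-q|+\delta_0|z-z'|
\end{equation}
for some constants $\delta_0,\delta_1\ge0$. Exchanging the arguments gives the
corresponding lower bound with $\M^-$. By monotonicity in $z$, the last term of
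\eqref{struct} can be replaced by $\delta_0(z'-z)_+$.

\subsection{Notation}

\noindent$\bullet$ We write $z_+=\max(z,0)$ and $F[\vp]=F(D^2\vp,D\vp,\vp)$.
Points of space-time are denoted by $P=(x,t)$ and $P'=(y,s)$. A \emph{cylinder}
is a set $B_r(x_0)\times(t_1,t_2]$.

\medskip\noindent$\bullet$ For a function $g$ and $P\in Q$, the set $J^+g(P)$
consists of the triples $(a,p,X)$ such that
\[
g(P+(x,t))\le g(P)+at+p\cdot x+\tfrac12Xx\cdot x+o(|x|^2+|t|)
\quad\text{as }(x,t)\to0,\ t\le0 .
\]
The set $\cl J^+g(P)$ consists of the limits of elements of $J^+g(P_i)$, where
$Q\ni P_i\to P$ and $g(P_i)\to g(P)$. We put $\cl J^-g=-\cl J^+(-g)$.

\section{Viscosity solutions}

We recall the definitions of \cite{KP}. For the sake of Section~\ref{sec:div} we
allow $b$ to be defined only on an interval $(-\infty,L)$, $0<L\le\infty$, with
$[0,L)$ in place of $[0,\infty)$ in \eqref{b}. Solutions and barriers are then
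understood to take values below $L$.

\begin{definition}[Strict classical supersolution]\label{de:classical}
A \emph{parabolic neighborhood} is a nonempty set $E=U\cap\{t\le\tau\}$ with
$U\subset\R^{n+1}$ open. Its \emph{parabolic boundary} is
$\partial_PE=\cl E\setminus E$. A function $\vp\in C(\cl U)$ is a \emph{strict
classical supersolution} on $E$ if, with all level sets taken in $U$,
\begin{enumerate}
\item[\textup{(i)}] $\vp$ is $C^{2,1}_{x,t}$ on $\cl{\{\vp>0\}}$ and on
$\cl{\{\vp<0\}}$;
\item[\textup{(ii)}] each zero of $\vp$ lies on the boundary of both sets
$\{\pm\vp>0\}$, and there the limits $D\vp^\pm$ of $D\vp$ from these sets are
nonzero;
\item[\textup{(iii)}] $b(\vp)_t>F[\vp]$ on $\{\vp\ne0\}$;
\item[\textup{(iv)}] $|D\vp^+|<|D\vp^-|$ on $\{\vp=0\}$.
\end{enumerate}
Reversing \textup{(iii)} and \textup{(iv)} defines a \emph{strict classical
subsolution}.
\end{definition}

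\begin{definition}[Viscosity sub- and supersolution]\label{de:visc}
An upper semicontinuous function $u$ on $\cl Q$ is a \emph{viscosity subsolution}
of \eqref{EP} if, for each strict classical supersolution $\vp$ on a parabolic
neighborhood $E\subset Q$, the inequality $u<\vp$ on $\partial_PE$ implies
$u<\vp$ on $E$. A lower semicontinuous function $v$ on $\cl Q$ is a
\emph{viscosity supersolution} if the same holds for the inequality $v>\vp$ and
strict classical subsolutions $\vp$.
\end{definition}

The definition in \cite{KP} also orders $u$ and $v$ against prescribed initial
and lateral data. We omit this requirement because we never use it.

Until Section~\ref{sec:div}, and in Appendix~\ref{ap:barriers}, $F$ is as in
Section~\ref{sec:F}, $u$ is a viscosity subsolution and $v$ is a viscosity
supersolution.

We first note that $C^1$ barriers may be used. Call $\Phi\in C^1(\R)$
\emph{admissible} if $\Phi(z)=z$ for $z\le0$, $\Phi\in C^2([0,\infty))$ and
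$\Phi'\ge1$. By $\Phi''(0)$ we mean the right derivative.

\begin{lemma}\label{le:C1}
Let $\Sigma$ be a cylinder with $\cl\Sigma\subset Q$. Let $\vp=\Phi^{-1}(f)$,
where $\Phi$ is admissible, $f$ is smooth near $\cl\Sigma$, and $Df\ne0$ on
$\cl\Sigma\cap\{f=0\}$. Suppose that
\begin{equation}\label{strict}
b'(\vp)\vp_t>F[\vp]\ \text{ on }\cl\Sigma\cap\{\vp\ge0\},\qquad
0>F[\vp]\ \text{ on }\cl\Sigma\cap\{\vp\le0\},
\end{equation}
where at zeros of $\vp$ the Hessian is the limit from the respective side. If
$u<\vp$ on $\partial_P\Sigma$, then $u<\vp$ in $\Sigma$. If instead both
inequalities in \eqref{strict} are reversed and $v>\vp$ on $\partial_P\Sigma$,
then $v>\vp$ in $\Sigma$.
\end{lemma}

\begin{proof}
By compactness, the hypotheses on $\vp$ hold on a slightly taller closed
cylinder. Hence for small $\kappa>0$ the function $\vp-\kappa\vp_+$ is a strict
classical supersolution on $\Sigma$, and it still exceeds $u$ on the compact set
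$\partial_P\Sigma$. Thus $u<\vp-\kappa\vp_+\le\vp$ in $\Sigma$. For $v$, use
$\vp+\kappa\vp_+$.
\end{proof}

\section{Comparison principle}

We begin with the fully nonlinear case of Theorem~\ref{main}.

\begin{theorem}\label{th:CP}
Let $F$ be as in Section~\ref{sec:F}. If $u<v$ on $\partial_PQ$, then $u<v$
in $Q$.
\end{theorem}

\subsubsection*{Heuristic arguments}

These remarks only explain the choices made below. Suppose that $u(x,t)-v(y,s)$ is
touched from above, at height $\sigma$, by a multiple of $e^{kd}$, where $k$ is
large and $d=|x-y|^4+(t-s)^2+\e t$. Subtracting the two equations gives, formally,
\[
k\sigma\,\big(b'(u)\,d_t+b'(v)\,d_s\big)\le0 .
\]
Since $d_t+d_s=\e$, this is absurd when $b'(u)\approx b'(v)>0$. Otherwise we face
an error of order $k\sigma$.

To beat this error we replace $u$ by $\Phi(u)$, where $\Phi'$ increases by a
small amount $\alpha$ while $u$ runs from $0$ to a few times $\sigma$. If
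$x\ne y$, then $|Du|$ is of order $k\sigma$, and the convexity of $\Phi$ gains
$\alpha k^2\sigma$ in that range of $u$. The price in the second-order terms
turns out to be only $\alpha^2k^2\sigma$. For $k^{-1}\ll\alpha\ll k^{-1/2}$ the
gain dominates $k\sigma$ and the price is negligible. We shall take $k=j^4$ and
$\alpha=j^{-3}$. A small, very convex function $w(y)$ takes care of the elliptic
phase of $u$, and barriers take care of the case $x=y$.

\subsection{Properties of solutions}

We need two consequences of Definition~\ref{de:visc}. The first says that at
every point the inequality of one of the two phases holds. This is Ishii's way of
reading a discontinuous equation; see \cite{BC}, and \cite{KS} for a similar
condition on a fixed interface.

\begin{lemma}\label{le:jets}
Let $P\in Q$.
\begin{enumerate}
\item[\textup{(a)}] Let $\Phi$ be admissible, $(a,p,X)\in\cl J^+(\Phi\circ u)(P)$,
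$z=u(P)$ and $\theta=\Phi'(z)$. Then at least one of the following holds:
\begin{align}
z\le0\quad&\text{and}\quad 0\le F(X,p,z),\label{E}\\
z\ge0\quad&\text{and}\quad \frac{b'(z)\,a}{\theta}\le
F\Big(\frac X\theta-\frac{\Phi''(z)}{\theta^3}\,p\otimes p,\ \frac p\theta,\ z\Big).
\label{P}
\end{align}
\item[\textup{(b)}] If $(a,p,Y)\in\cl J^-v(P)$, then $\beta a\ge F(Y,p,v(P))$,
where either $v(P)\le0$ and $\beta=0$, or $v(P)\ge0$ and $\beta=b'(v(P))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Both \eqref{E} and \eqref{P} are closed conditions, so we may assume that
$(a,p,X)\in J^+(\Phi\circ u)(P)$. Move $P$ to the origin and suppose that both
conditions fail. If $z=0$ and $p=0$, this means that
$F(X,0,0)<\min(0,b'(0)a)$. In that case we replace $a$ by $\min(a,0)$. Both
conditions still fail, and the triple remains in $J^+$ because only $t\le0$ is
involved. Set
\[
f=\Phi(z)+(a-\kappa)t+p\cdot x+\tfrac12(X+\kappa I)x\cdot x,
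\qquad \Sigma=B_r\times(-r,0].
\]
Choose first $\kappa>0$ and then $r>0$ small. Then $\vp=\Phi^{-1}(f)$ satisfies
\eqref{strict} by continuity, $u<\vp$ on $\partial_P\Sigma$, and $u=\vp$ at the
origin. If $z\ne0$ or $p\ne0$, then for small $r$ either $f$ or $Df$ has no zero
in $\cl\Sigma$. This contradicts Lemma~\ref{le:C1}.

2. Let $z=0$ and $p=0$. We may take $X+\kappa I$ invertible. As
$F(X+\kappa I,0,0)<0$, this matrix has an eigenvalue $-\mu<0$, with a unit
eigenvector $e$. Add $\kappa'e\cdot x$ to $f$, with $\kappa'>0$ so small that the
three properties of $\vp$ listed above persist. Now $Df$ vanishes only at
$x=\kappa'e/\mu$, where
\[
f=(a-\kappa)t+\frac{\kappa'^2}{2\mu}>0\qquad\text{for }t\le0,
\]
because $a\le0$. So Lemma~\ref{le:C1} again gives a contradiction.

3. Part (b) is proved in the same way, with $\Phi(z)=z$, with the inequalities
reversed, and with $-\kappa$ and $\max(a,0)$ in place of $\kappa$ and
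$\min(a,0)$.
\end{proof}

The second consequence rules out certain jumps in the parabolic phase. A
\emph{cap with vertex $P\in Q$} is a subset of $Q$ of the form
\[
G=\{P+(x,-\tau):\ |x|^2\le\nu\sqrt\tau,\ 0<\tau\le\tau_0\},\qquad \nu,\tau_0>0 .
\]
Note that $P\notin G$.

\begin{lemma}\label{le:cap}
Let $G$ be a cap with vertex $P$, and let $0\le z<L$.
\begin{enumerate}
\item[\textup{(a)}] If $u\le z$ on $G$, then $u(P)\le z$.
\item[\textup{(b)}] If $v>z$ on $G$, then $v(P)\ge z$ and $v(P)>0$.
\end{enumerate}
\end{lemma}

The proof, by explicit barriers, is in Appendix~\ref{ap:barriers}.

\begin{remark}
Lemma~\ref{le:cap} does not follow from Lemma~\ref{le:jets}. For $F=\tr M$, the
function equal to $1$ for $t<T/2$ and to $-1$ for $t\ge T/2$ satisfies the
conclusion of Lemma~\ref{le:jets}(b), but not that of Lemma~\ref{le:cap}(b).
\end{remark}

\subsection{$u$ and $v$ cross}

From here to the end of Section~\ref{sec:proof} we assume that $u<v$ on
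$\partial_PQ$, but that $u(P^*)\ge v(P^*)$ for some $P^*\in Q$. The set
\[
\mathcal C=\{(P,P')\in\cl Q\times\cl Q:\ u(P)\ge v(P')\}
\]
is compact, and it contains no pair $(P,P)$ with $P\in\partial_PQ$. We can
therefore fix $\e>0$ so small that every pair in $\mathcal C$ with
$|x-y|^4+(t-s)^2\le\e T$ lies in $Q\times Q$. Define
\[
d(P,P')=|x-y|^4+(t-s)^2+\e t,\qquad d_0=\min_{\mathcal C}d .
\]
The time derivatives of $d$ satisfy $d_t+d_s=\e$. We call a pair in $\mathcal C$
with $d=d_0$ a \emph{contact pair}. Since $d_0\le d(P^*,P^*)\le\e T$, all contact
pairs lie in $Q\times Q$.

\begin{lemma}\label{le:contact}
Let $(P_0,P_0')$ be a contact pair with $x_0=y_0$, and evaluate $d_t$ and $d_s$
there.
\begin{enumerate}
\item[\textup{(a)}] If $d_t>0$, then $u(P_0)\le v(P_0')_+$.
\item[\textup{(b)}] If $d_s>0$ and $u(P_0)\ge0$, then $v(P_0')\ge u(P_0)$ and
$v(P_0')>0$.
\end{enumerate}
\end{lemma}

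\begin{proof}
We have $d(P_0+(x,-\tau),P_0')=d_0+|x|^4-d_t\tau+\tau^2$. If $d_t>0$, this is
less than $d_0$ on some cap with vertex $P_0$. By the definition of $d_0$ we have
$u<v(P_0')$ on that cap, and Lemma~\ref{le:cap}(a) applies with $z=v(P_0')_+$.
Likewise, if $d_s>0$, then $v>u(P_0)$ on a cap with vertex $P_0'$, and
Lemma~\ref{le:cap}(b) applies with $z=u(P_0)$.
\end{proof}

\subsection{Penalization}

Let $j$ be a large integer. The positive constants $C$ and $c$ below do not
depend on $j$. Fix $\ell$ such that $|y_1|\le\ell-1$ for $y\in\cl\Omega$, and put
\[
w(y)=e^{j^3(y_1-\ell)},\qquad m(P,P')=u(P)-v(P')+w(y).
\]
Then $e^{-2\ell j^3}\le w\le e^{-j^3}$ and $m\le C$.

We first select a scale. Let $\sigma=\sigma_j$ and $\rho=\rho_j$ be the values of
$m$ and $d$ at a maximum point of the upper semicontinuous function $me^{-j^4d}$
on $\cl Q\times\cl Q$. Comparing with a contact pair gives
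$\sigma e^{-j^4\rho}\ge e^{-2\ell j^3-j^4d_0}$. Consequently
\begin{equation}\label{scale}
\sigma>0,\qquad \rho\le d_0+\frac Cj,\qquad
m\le\sigma e^{h}\ \text{ on }\cl Q\times\cl Q,\quad\text{where }h:=j^4(d-\rho).
\end{equation}

Next we bend $u$ on this scale. Let $\Phi(z)=z+\sigma\chi(z/\sigma)$, where
\[
\chi(z)=j^{-3}\int_0^{z_+}\big(e^{-r/j^2}-e^{-r}\big)\,dr .
\]
Then $\Phi$ is admissible, and
\begin{equation}\label{chi}
0\le\chi\le\frac1j,\qquad 1\le\Phi'\le1+j^{-3},\qquad
\sigma\Phi''(z)\ge j^{-3}e^{-z/\sigma}-j^{-5}\ \text{ for }z\ge0 .
\end{equation}
Let $(P_j,P_j')$ be a maximum point on $\cl Q\times\cl Q$ of
\begin{equation}\label{aux}
\Phi(u(P))-\big(v(P')-w(y)\big)-\psi(P,P'),\qquad \psi:=\sigma(e^h+h^2).
\end{equation}
We write $u_j,v_j,w_j,m_j,h_j$ for the values at this point.

\begin{lemma}\label{le:loc}
As $j\to\infty$ we have $h_j\to0$ and $m_j/\sigma_j\to1$. Every limit point of
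$(P_j,P_j')$ is a contact pair.
\end{lemma}

\begin{proof}
The function \eqref{aux} is $\sigma$ times
\[
\Big(\frac m\sigma-e^h\Big)-h^2+\chi\Big(\frac u\sigma\Big).
\]
This expression is nonnegative at the point that defined $\sigma$ and $\rho$,
hence also at $(P_j,P_j')$. Its first two terms are nonpositive by \eqref{scale},
and the third is at most $1/j$. Thus $h_j^2\le1/j$ and
$|m_j/\sigma-e^{h_j}|\le1/j$, which proves the first claim.

It follows that $u_j-v_j>-w_j\to0$ and that
$d(P_j,P_j')=\rho+j^{-4}h_j\le d_0+C/j$. By semicontinuity, every limit point
lies in $\mathcal C$ and satisfies $d\le d_0$.
\end{proof}

In particular, for large $j$ we have $(P_j,P_j')\in Q\times Q$ and
\begin{equation}\label{gap}
\sigma/2\le u_j-v_j+w_j\le2\sigma .
\end{equation}
Since $u_j\le\max u$ and $v_j\ge\min v$, it follows that $u_j$ and $v_j$ stay in
a compact subset of $(-\infty,L)$.

\subsection{The inequality at the maximum point}

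\begin{lemma}\label{le:key}
Let $j$ be large and $\theta_j=\Phi'(u_j)$. Then $u_j\ge0$, and at $(P_j,P_j')$
we have
\begin{equation}\label{key}
\frac{b'(u_j)}{\theta_j}\,d_t+\beta_j\,d_s+c\,j\,e^{-u_j/\sigma_j}|D_xd|^2
\le\frac Cj ,
\end{equation}
where either $v_j\le0$ and $\beta_j=0$, or $v_j\ge0$ and $\beta_j=b'(v_j)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\omega=\sigma j^4(e^{h_j}+2h_j)$, so that
$\omega/(\sigma j^4)\to1$. At $(P_j,P_j')$ we have
\[
\psi_t=\omega d_t,\qquad\psi_s=\omega d_s,\qquad p:=D_x\psi=\omega D_xd,
\]
and all second derivatives of $\psi$ are bounded by $C\sigma j^8$. The theorem on
sums (Corollary~\ref{co:sums}) provides matrices $X,Y$ with
\begin{gather}
(\omega d_t,p,X)\in\cl J^+(\Phi\circ u)(P_j),\qquad
(-\omega d_s,p,Y)\in\cl J^-(v-w)(P_j'),\notag\\
X\xi\cdot\xi-Y\zeta\cdot\zeta\le C\sigma j^8|\xi-\zeta|^2
\qquad\text{for all }\xi,\zeta\in\R^n .\label{matrix}
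\end{gather}

\textbf{Step 2.} Lemma~\ref{le:jets}(b) gives
$F(Y+D^2w,p+Dw,v_j)\le-\beta_j\omega d_s$, with $\beta_j$ as in the statement. At
$P_j'$ we have $\M^+(-D^2w)=-\lambda j^6w_j$ and $|Dw|=j^3w_j$. Also
$(v_j-u_j)_+\le w_j$ by \eqref{gap}. So for large $j$, \eqref{struct} and the
monotonicity of $F$ in $z$ yield
\begin{equation}\label{vineq}
F(Y,p,u_j)+\tfrac\lambda2j^6w_j\le-\beta_j\omega d_s .
\end{equation}

\textbf{Step 3.} Apply Lemma~\ref{le:jets}(a) to $(\omega d_t,p,X)$, and suppose
that \eqref{E} holds. Taking $\zeta=\xi$ in \eqref{matrix} shows that $X\le Y$,
so $F(Y,p,u_j)\ge0$. Then \eqref{vineq} gives
\[
0<\tfrac\lambda2j^6w_j\le-\beta_j\omega d_s\le C\sigma j^4 .
\]
In particular $\beta_j\ne0$, so $v_j\ge0\ge u_j$, and $w_j\ge\sigma/2$ by
\eqref{gap}. For large $j$ this contradicts the last display. Hence \eqref{P}
holds, and $u_j\ge0$.

\textbf{Step 4.} Write $\theta=\theta_j$ and take $\zeta=\sqrt\theta\,\xi$ in
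\eqref{matrix}. Since $1\le\theta\le1+j^{-3}$, we get
\[
\frac X\theta-Y\le C\sigma j^8(\sqrt\theta-1)^2I\le C\sigma j^2I .
\]
From \eqref{chi} and $p=\omega D_xd$ we also get
\[
\Big|\frac p\theta-p\Big|\le C\sigma j,\qquad
\M^+\Big(-\frac{\Phi''(u_j)}{\theta^3}\,p\otimes p\Big)
\le C\sigma j^3-c\,\sigma j^5e^{-u_j/\sigma}|D_xd|^2 .
\]
As $\M^+$ is monotone and subadditive, \eqref{P} and \eqref{struct} imply
\[
\frac{b'(u_j)}\theta\,\omega d_t\le
F(Y,p,u_j)+C\sigma j^3-c\,\sigma j^5e^{-u_j/\sigma}|D_xd|^2 .
\]
By \eqref{vineq}, $F(Y,p,u_j)\le-\beta_j\omega d_s$. Dividing by $\omega$ gives
\eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:CP}}\label{sec:proof}

Pass to a subsequence along which $(P_j,P_j')$ converges to a contact pair
$(P_0,P_0')$, and $u_j\to\bar u$, $v_j\to\bar v$, $\beta_j\to\beta$. By
semicontinuity, \eqref{gap} and Lemma~\ref{le:key},
\[
v(P_0')\le\bar v\le\bar u\le u(P_0),\qquad\bar u\ge0 .
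\]
From now on $d_t$ and $d_s$ are evaluated at $(P_0,P_0')$. Letting $j\to\infty$
in \eqref{key} gives
\begin{equation}\label{limit}
b'(\bar u)\,d_t+\beta\,d_s\le0 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\bar u=\bar v\qquad\text{and}\qquad\beta_j=b'(v_j)\ \text{ for large }j .
\end{equation}
Granting this, we have $\beta=b'(\bar u)$, and \eqref{limit} reads
$b'(\bar u)\,\e\le0$. That contradicts \eqref{b} and proves the theorem. We
verify \eqref{claim} in three cases.

\medskip\noindent\textbf{Case 1: $x_0\ne y_0$.}
Here $|D_xd|$ stays away from zero. The first two terms of \eqref{key} are
bounded, so $u_j/\sigma_j\to\infty$. As $u_j$ is bounded, $\sigma_j\to0$. By
\eqref{gap}, $v_j\ge u_j-2\sigma_j$. Hence $\bar v=\bar u$, and $v_j>0$ for
large $j$.

\medskip\noindent\textbf{Case 2: $x_0=y_0$ and $d_s>0$.}
Lemma~\ref{le:contact}(b) gives $v(P_0')\ge u(P_0)$ and $v(P_0')>0$. Hence
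$\bar v=\bar u>0$, and again $v_j>0$ for large $j$.

\medskip\noindent\textbf{Case 3: $x_0=y_0$ and $d_s\le0$.}
Now $d_t\ge\e$, so \eqref{limit} forces $\beta\ne0$. Therefore $\beta_j=b'(v_j)$
and $v_j\ge0$ for large $j$. Lemma~\ref{le:contact}(a) then gives
$\bar u\le u(P_0)\le v(P_0')_+\le\bar v$. \qed

\subsection{Divergence-form operators}\label{sec:div}

Since $b$ was kept general, the Richards equation reduces to Theorem~\ref{th:CP}
by the classical Kirchhoff transformation.

\begin{theorem}\label{th:div}
Let $b$ satisfy \eqref{b} and let $F$ be given by \eqref{div}. If a viscosity
subsolution $u$ and a viscosity supersolution $v$ satisfy $u<v$ on
$\partial_PQ$, then $u<v$ in $Q$.
\end{theorem}

\begin{proof}
The function $K(z)=\int_0^z\Psi(b(r))\,dr$ is an increasing $C^1$ diffeomorphism
of $\R$ onto an interval $(-\infty,L)$. It fixes $0$, and it is $C^2$ on
$(-\infty,0]$ and on $[0,\infty)$. The function $\tilde b=b\circ K^{-1}$ vanishes
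on $(-\infty,0]$ and has a continuous positive derivative on $[0,L)$.

Let $\tilde\vp$ be a strict classical super- or subsolution of
\begin{equation}\label{kirch}
\partial_t\tilde b(\tilde u)-\Delta\tilde u=0 .
\end{equation}
Then $\vp=K^{-1}(\tilde\vp)$ is a strict classical super- or subsolution,
respectively, of \eqref{EP}. Indeed, the two functions have the same sign, and
$D\tilde\vp^\pm=\Psi(0)D\vp^\pm$ on their zero set, so conditions (i), (ii) and
(iv) of Definition~\ref{de:classical} carry over. Condition (iii) carries over
because $b(\vp)=\tilde b(\tilde\vp)$ and $\Psi(b(\vp))D\vp=D\tilde\vp$.

It follows that $K(u)$ and $K(v)$ are a viscosity subsolution and a viscosity
supersolution of \eqref{kirch}. Theorem~\ref{th:CP} gives $K(u)<K(v)$ in $Q$.
\end{proof}

\section*{Appendix}
\appendix

\section{The theorem on sums}

For a function $g$ on a set $\mathcal O\subset\R^N$, a \emph{superjet} at
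$Z\in\mathcal O$ is a pair $(q,\mathbf X)$ such that
\[
g(Z+V)\le g(Z)+q\cdot V+\tfrac12\mathbf XV\cdot V+o(|V|^2)
\quad\text{as }V\to0,\ Z+V\in\mathcal O .
\]
A \emph{limiting superjet} at $Z$ is a limit of superjets at points $Z_i\to Z$
with $g(Z_i)\to g(Z)$. We use the following part of \cite[Theorem~3.2]{CIL}.

\begin{proposition}[Crandall--Ishii]\label{pr:CI}
Let $\mathcal O\subset\R^N$ be locally compact, let $g_1,g_2$ be upper
semicontinuous on $\mathcal O$, and let $\psi\in C^2(\R^{2N})$. Suppose that
$g_1(Z_1)+g_2(Z_2)-\psi(Z_1,Z_2)$ attains its maximum over
$\mathcal O\times\mathcal O$ at $\hat Z=(\hat Z_1,\hat Z_2)$, and let $A$ be the
full Hessian of $\psi$ at $\hat Z$. Then for each $\kappa>0$ there are symmetric
matrices $\mathbf X_1,\mathbf X_2$ such that $(D_{Z_i}\psi(\hat Z),\mathbf X_i)$
is a limiting superjet of $g_i$ at $\hat Z_i$, and
$\operatorname{diag}(\mathbf X_1,\mathbf X_2)\le A+\kappa A^2$.
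\end{proposition}

\begin{corollary}\label{co:sums}
Let $g$ be upper and $\tilde g$ lower semicontinuous on $Q$, and let $\psi$ be a
smooth function of $(x-y,t,s)$. Suppose that $g(x,t)-\tilde g(y,s)-\psi$ attains
its maximum over $Q\times Q$ at $(P,P')$, where $\psi$ has Hessian $A$ in
$(x,t,y,s)$. Then there are $X,Y$ such that
$(\psi_t,D_x\psi,X)\in\cl J^+g(P)$, $(-\psi_s,D_x\psi,Y)\in\cl J^-\tilde g(P')$
and
\[
X\xi\cdot\xi-Y\zeta\cdot\zeta\le2\|A\|\,|\xi-\zeta|^2
\qquad\text{for all }\xi,\zeta\in\R^n .
\]
\end{corollary}

\begin{proof}
The set $Q=\Omega\times(0,T]$ is locally compact, so the final time needs no
separate treatment. Apply Proposition~\ref{pr:CI} to $g$ and $-\tilde g$ with
$\kappa\|A\|\le1$, and let $X$ and $-Y$ be the spatial blocks of $\mathbf X_1$
and $\mathbf X_2$. The two inclusions hold because $|x||t|+t^2=o(|x|^2+|t|)$ and
$D_y\psi=-D_x\psi$. Since $\psi$ is constant in the direction
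$(\zeta,0,\zeta,0)$, this vector lies in the kernel of $A$. So the quadratic form
of $A+\kappa A^2$ takes the same value at $(\xi,0,\zeta,0)$ as at
$(\xi-\zeta,0,0,0)$, which gives the inequality.
\end{proof}

\section{Construction of barriers}\label{ap:barriers}

\begin{proof}[Proof of Lemma~\ref{le:cap}]
Move the vertex $P$ to the origin.

\medskip\noindent\textbf{Step 1.}
For small $\tau>0$ let $R^2=\nu\sqrt\tau$ and $\Sigma=B_R\times(-\tau,0]$. Then
$\cl\Sigma\subset Q$, the bottom of $\cl\Sigma$ lies in $G$, and $\tau/R^2\to0$
as $\tau\to0$. Given a function $\eta<L$ that is smooth near $\cl{B_1}$, consider
\[
\vp^\uparrow=\eta(x/R)+N\,\frac{t+\tau}{R^2},\qquad
\vp^\downarrow=\eta(x/R)-N\,\frac{t+\tau}{R^2}.
\]
For fixed $N$, the last term tends to zero uniformly on $\cl\Sigma$ as
$\tau\to0$. So for small $\tau$ each of these functions $\vp$ satisfies
$|F[\vp]|\le CR^{-2}$, and $b'(\vp)\ge c>0$ where $\vp\ge0$, with $C$ and $c$
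independent of $N$ and $\tau$. Fix $N>C/c$. Then $\vp^\uparrow$ satisfies the
first inequality in \eqref{strict}, and $\vp^\downarrow$ satisfies its reverse.

\medskip\noindent\textbf{Step 2: proof of (a).}
Take $z<z'<z''<L$ with $z''>\max u$, and let $\eta=z'+(z''-z')|x|^2$. Then
$\vp^\uparrow>0$ on $\cl\Sigma$ and $u<\vp^\uparrow$ on $\partial_P\Sigma$.
Lemma~\ref{le:C1} gives $u(P)<z'+N\tau/R^2$. Let $\tau\to0$ and then $z'\to z$.

\medskip\noindent\textbf{Step 3: if $v\ge z>0$ on a cap with vertex $P$, then
$v(P)\ge z$.}
Fix $\gamma>0$ with $\lambda(\gamma+1)>(n-1)\Lambda$. Let
$\eta_0=A(|x|^{-\gamma}-2^\gamma)$, with $A>0$ so large that $\eta_0<\min v$ on
$\partial B_1$. For $0<|x|\le1$,
\[
\M^-(D^2\eta_0)=A\gamma\big(\lambda(\gamma+1)-(n-1)\Lambda\big)|x|^{-\gamma-2}
\ge c_0>0 .
\]
Given $0<z'<z$, choose a smooth nondecreasing function $g$ with $g(r)=r$ for
$r\le z'/2$ and $g(r)=z'$ for large $r$. Then $\eta=g(\eta_0)$ is smooth, and it
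equals $z'$ near $x=0$. We have $\eta\le z'$ everywhere and $\eta=\eta_0$ on
$\partial B_1$, so $v>\vp^\downarrow$ on $\partial_P\Sigma$.

Let $\tau$ be small. At a point of $\cl\Sigma$ where $\vp^\downarrow\le0$ we have
$\eta(x/R)\le N\tau/R^2<z'/2$, so $\eta=\eta_0$ near $x/R$. At such a point
$D\vp^\downarrow\ne0$ and $F[\vp^\downarrow]\ge R^{-2}(c_0-CR)>0$.
Lemma~\ref{le:C1} therefore gives $v(P)>z'-N\tau/R^2$. Let $\tau\to0$ and then
$z'\to z$.

\medskip\noindent\textbf{Step 4: proof of (b).}
Step~3 settles the case $z>0$. Let $z=0$, so that $v>0$ on $G$. By Step~3 it
suffices to bound $v$ below by a positive constant on a smaller cap. Put
$C_0=2n\Lambda+2\delta_1\sqrt\nu+\delta_0\nu$. Choose $B>4C_0/b'(0)$, and then
$0<\tau_1\le\min(\tau_0,1)$ with $B\sqrt{\tau_1}\le\nu/2$. For $\mu>0$ define
\[
\vp=\mu\Big(\frac\nu2+B\sqrt{-t}-\frac{|x|^2}{\sqrt{-t}}\Big),\qquad
S=\{\vp\ge0,\ -\tau_1\le t<0\}.
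\]
The set $S$ does not depend on $\mu$ and is contained in $G$. On $S$ we have
\[
\vp\le\mu\nu,\qquad \vp_t\le-\frac{\mu B}{2\sqrt{-t}},\qquad
|F[\vp]|\le\frac{\mu C_0}{\sqrt{-t}} .
\]
Take $\mu$ so small that $b'\ge b'(0)/2$ on $[0,\mu\nu]$, and that $v>\mu\nu$ on
the compact set $S\cap\{t=-\tau_1\}$. For each $\tau\in(0,\tau_1)$, $\vp$ is then
a strict classical subsolution on the parabolic neighborhood
$E=\{\vp>0,\ -\tau_1<t\le-\tau\}$. On $\partial_PE\subset S$ either $t=-\tau_1$
or $\vp=0$, so $v>\vp$ there. By Definition~\ref{de:visc}, $v>\vp$ on $E$. Since
$\tau$ is arbitrary, $v\ge\mu\nu/4$ on the cap
$\{|x|^2\le\frac\nu4\sqrt{-t},\ -\tau_1\le t<0\}$.
\end{proof}

\end{document}
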